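# GLM cleaning converges for nonlinear hyperbolic systems, uniformly in the cleaning speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study GLM divergence and curl cleaning, with cleaning speed $c$, for quasilinear systems that are symmetrizable only on their constraint. Examples are ideal MHD, nonlinear elastodynamics and hyperbolic heat-conducting fluids. We prove that cleaning makes such systems strongly hyperbolic above an explicit threshold $c_*$. For smooth solutions, a stabilized discontinuous Galerkin (DG) scheme of degree $k$ on unstructured meshes then has error $O(h^{k+1/2})$ uniformly in $c$. Its divergence or curl error is $O(h^{k-1/2}/c)$. Both the threshold and the rate $1/c$ are sharp.

## 1. Introduction

GLM cleaning [2,3,4] is a standard way to control the constraints $\operatorname{div}B=0$ and $\operatorname{curl}J=0$ in schemes that do not preserve them. Dhaouadi, Río-Martín and Dumbser [1] start from two observations. Cleaning restores strong hyperbolicity in many models, and constraint errors decrease as the cleaning speed grows. For the second, they note that "there does not seem to be any established convergence rate or theoretical proof". Their own results concern one linear symmetric system and a staggered scheme that generates no curl errors. This paper proves both observations for a general class of nonlinear systems.

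**Previous results.** The following account is from memory.

* For linear symmetric systems there are energy identities and asymptotic analyses [1,6]. Betancourt and Rohde [7] proved convergence of cleaned finite volume schemes for linear Friedrichs systems.
* Hyperbolicity of the cleaned system has been checked for individual models [3,5]. Abalos, Reula and Hilditch [8] give general sufficient conditions for strongly hyperbolic extensions. Dafermos [9] proved local well-posedness for data that satisfy the constraint exactly.
* Nonlinear error estimates such as [10,11] need a symmetrizer $S(u)$ for the whole system. So does the classical theory of singular limits [12]. Standard GLM cleaning does not supply one in general.

I know of no earlier convergence proof, or rate in $c$, for cleaned schemes applied to the nonlinear class treated here.

**What is new.** The main result is Theorem 2. Its proof has three new ingredients:

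1. an explicit nonlocal symmetrizer that is uniform in $c$;
2. a calculus that transfers nonlocal symmetrizers to unstructured meshes;
3. an elliptic estimate for the upwind cleaning operator.

Three ideas are borrowed. Absorbing grid-scale errors by dissipation goes back to Kreiss [13] on uniform grids. Bounding a stiff term through the time derivative is classical [12]. That upwind schemes on simplices do not lock is known from low Mach number flow [17].

**Scope.** Solutions are smooth and periodic, and the physical parameters are fixed. The scheme contains a hyperviscosity whose coefficient must be large enough, independently of $h$ and $c$. For the system of [1] it can be omitted (Remark 11). I do not prove this in general.

## 2. Results

### 2.1 The systems

On the torus $\mathbb T^d$, $d\in\{2,3\}$, consider
$$
\partial_tu+\sum_jA_j(u)\partial_ju=g(u),\qquad R(\partial)u=0, \tag{1}
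$$
with $A_j,g$ smooth on an open set $\mathcal O\subset\mathbb R^N$. Write $A(u,\xi)=\sum_j\xi_jA_j(u)$.

The operator $R(\partial)=\sum_jR_j\partial_j$ takes the divergence or curl of some disjoint vector fields among the components of $u$. Its symbol, and a companion symmetric symbol $E$, are direct sums of the following blocks:

* divergence: $R(\xi)B=\xi\cdot B$ and $E=0$;
* curl for $d=2$: $R(\xi)J=\xi^\perp\cdot J$ and $E=0$;
* curl for $d=3$: $R(\xi)J=(-\xi\times J,0)\in\mathbb R^4$ and $E(\xi)(\boldsymbol\psi,\varphi)=(\varphi\xi,\xi\cdot\boldsymbol\psi)$.

In each case
$$
ER=0,\qquad RR^T+E^2=|\xi|^2I. \tag{2}
$$
The GLM system for $U=(u,\psi)$, where $\psi$ collects the cleaning variables, is
$$
\partial_tU+\begin{pmatrix}\sum_jA_j(u)\partial_ju-g(u)\\0\end{pmatrix}+c\,(L+D)U=0,
\qquad L(\xi)=\begin{pmatrix}0&R^T\\R&E\end{pmatrix}. \tag{3}
$$
Here $L=L(\partial)$. The optional damping is $D=\operatorname{diag}(0,D_0)$, where $D_0$ is a constant symmetric matrix with $0\le D_0\le\mu$. The bound $\mu$ is fixed, but $D_0$ may depend on $c$.

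We make two assumptions.

**(H1)** *The constraint is transported:* $R(\xi)A(u,\xi)=(w(u)\cdot\xi)R(\xi)$ for a smooth $w:\mathcal O\to\mathbb R^d$.

**(H2)** *The system is symmetrizable on the constraint:* there is a symmetric matrix $S(u,\xi)$, smooth on $\mathcal O\times\{|\xi|=1\}$, such that on $\ker R(\xi)$ the form $S$ is positive definite and the form $SA$ is symmetric.

The uncleaned system need not be strongly hyperbolic. The *physical speeds* $\lambda(u,\xi)$ are the eigenvalues of $A(u,\xi)$ on its invariant subspace $\ker R(\xi)$. They are real by (H2). Define
$$
c_*(u)^2=\max_{|\xi|=1}\ \max_\lambda\ \big(\lambda(\lambda-w\cdot\xi)\big)_+ .
$$
If $w=0$, then $c_*$ is the largest physical wave speed.

**Examples.**

(i) Let $A_j=F_j'$ and $R(\xi)A(u,\xi)=0$. Suppose there is an entropy $\mathcal H$ with $\mathcal H'F_j'=\mathcal Q_j'+\zeta(u)^TR_j$ whose Hessian is positive definite on every $\ker R(\xi)$, $\xi\neq0$. Differentiating this identity gives (H2) with $S=\mathcal H''$. This is Dafermos's class [9]. It contains ideal MHD, for which (3) is the system of [3] after rescaling $\psi$. It also contains elastodynamics under the strict Legendre–Hadamard condition.

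(ii) Let $e(\rho,s,J)$ be an energy with $e''>0$, and put $D_t=\partial_t+v\cdot\nabla$. Consider the reversible heat-conducting fluid (cf. [18])
$$
\begin{gathered}
D_t\rho+\rho\operatorname{div}v=0,\qquad D_ts+s\operatorname{div}v+\operatorname{div}e_J=0,\qquad D_tJ+(\nabla v)^TJ+\nabla e_s=0,\\
\rho D_tv+\rho\nabla e_\rho+s\nabla e_s+J\operatorname{div}e_J+(\operatorname{curl}J)\times e_J=0,\qquad \operatorname{curl}J=0 .
\end{gathered}
$$
It satisfies (H1) and (H2) with $w=v$ and $S=\operatorname{diag}(e'',\rho I)$. Both hypotheses are invariant under changes of unknowns that keep the constrained fields, so conservative variables may be used.

(iii) The heat-GLM system of [1] is (3) with $u=(T,J)$, $w=0$ and $S=I$.

**Theorem 1 (cleaning restores hyperbolicity).** Assume (H1) and (H2). Wherever $c>c_*(u)$, the symbol
$$
\mathbf m=\operatorname{diag}(A(u,\xi),0)+cL(\xi)
$$
has a smooth positive definite symmetrizer $\mathbf s(u,\xi;c)$. On a compact set of states, $\mathbf s$, $\mathbf s^{-1}$ and their $(u,\xi)$-derivatives are bounded uniformly for $|\xi|=1$ and $c\ge c_1>\max c_*$.

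### 2.2 The scheme

Take a shape-regular, quasi-uniform family of conforming simplicial meshes of size $h\le1$. Let $V_h$ be the space of discontinuous piecewise polynomials $U=(u,\psi)$ of degree at most $k$. Let $\Gamma$ be the union of the faces. On a face, the normal $n$ points from side $-$ to side $+$, and
$$
[f]=f^+-f^-,\qquad \{f\}=\tfrac12(f^++f^-).
$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. The subscript "el" means that derivatives are taken elementwise.

For $\mathcal B=\sum_jB_j(t,x)\partial_j$ put
$$
b_{\mathcal B}(f,\phi)=(\mathcal Bf,\phi)_{\rm el}+\int_\Gamma B(n)[f]\cdot\{\phi\},
$$
and let $\mathcal B^h$ be the operator that this form defines on $V_h$. For test functions $\Phi\in V_h$ with $u$-component $\phi$, define
$$
\begin{aligned}
(\mathcal N(U),\Phi)&=\Big(\sum_jA_j(u)\partial_ju-g(u),\phi\Big)_{\rm el}+\int_\Gamma\big(\mathsf A[u]\cdot\{\phi\}+\mathsf V[u]\cdot[\phi]\big),\\
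(L_hU,\Phi)&=b_L(U,\Phi)+\tfrac12\int_\Gamma L(n)[U]\cdot L(n)[\Phi],\\
(HU,\Phi)&=h^2\sum_j(\partial_j^hU,\partial_j^h\Phi)+h\int_\Gamma[U]\cdot[\Phi].
\end{aligned}
$$
The matrices $\mathsf A,\mathsf V$ are any smooth functions of $(u^-,u^+,n)$, defined near $u^-=u^+$, with $\mathsf A(u,u,n)=A(u,n)$. For conservation laws, a Roe matrix $\mathsf A$ and $\mathsf V=\alpha I$ give the usual conservative DG method with Lax–Friedrichs flux. The operator $L_h$ is the upwind discretization of $L$, because $|L(n)|=L(n)^2$. Finally, $H=-h^2\Delta_h$ for a standard DG Laplacian.

The scheme is
$$
\partial_tU_h+\mathcal F(U_h)+cMU_h=0,\qquad \mathcal F=\mathcal N+\nu h^{-1}H^k,\qquad M=L_h+D. \tag{4}
$$
It does not in general preserve the constraint. We measure the violation, including its part on the faces, by
$$
\mathcal E_h(u)=\|R(\partial)u\|_{\rm el}+h^{-1/2}\|R(n)[u]\|_\Gamma .
$$
Let
$$
Z=\{(u,0)\in L^2:R(\partial)u=0\text{ in distributions}\},\qquad Z_h=Z\cap V_h.
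$$
Thus $(u,0)\in V_h$ lies in $Z_h$ exactly when $\mathcal E_h(u)=0$. Let $\Pi,P,P_h$ be the orthogonal projections onto $V_h,Z,Z_h$, and put $Q=I-P$.

**Theorem 2 (main theorem).** Assume (H1) and (H2). Let $\bar u$ be a smooth solution of (1) on $[0,T]\times\mathbb T^d$, and put $\bar U=(\bar u,0)$. Fix $k\ge d$, $c_1>\max c_*(\bar u)$ and $C_0>0$. There is $\nu_0$ such that for every $\nu\ge\nu_0$ there are $h_0,C>0$ with the following property.

Let $h\le h_0$, let $c\ge c_1$ be arbitrary, and suppose $\|U_h(0)-\bar U(0)\|\le C_0h^{k+1/2}$. Then (4) has a solution on $[0,T]$, and for all $t\le T$:

**(a)** The error satisfies
$$
\|U_h(t)-\bar U(t)\|\le Ch^{k+1/2}.
$$

**(b)** If $\psi_h(0)=0$, then
$$
\mathcal E_h(u_h(t))\le C\Big(\mathcal E_h(u_h(0))+\frac{h^{k-1/2}}{c}\Big).
$$

**(c)** Suppose $U_h(0)\in Z_h$, for example $U_h(0)=P_h\bar U(0)$. Let $U_h^\infty$ solve the exactly constraint-preserving scheme $\partial_tU_h^\infty+P_h\mathcal F(U_h^\infty)=0$ with the same data. Then $U_h^\infty$ satisfies (a), and
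$$
\mathcal E_h(u_h(t))+\|U_h(t)-U_h^\infty(t)\|\le C\,\frac{h^{k-1/2}}{c}.
$$

No relation between $h$ and $c$ is required, and neither $\bar u$ nor $T$ need be small.

**Theorem 3 (time stepping).** In the setting of Theorem 2, apply the implicit midpoint rule to (4) with a step $\tau$ such that $\tau^2\le h^{k+1/2}$. For $h\le h_0$ and all $c\ge c_1$, the scheme has a solution up to time $T$. It satisfies (a) at the time levels, and its midpoint values satisfy (b).

**Theorem 4 (sharpness).**

(i) There is a linear system satisfying (H1) and (H2), with $c_*>0$, for which the conclusions of Theorem 1 and Theorem 2(a) fail for every $c\in[0,c_*)$ and every $\nu\ge0$.

(ii) In Theorem 2(c), fix $h$ and the data. Suppose the uncleaned scheme leaves the constraint set at $t=0$, meaning $\mathcal F(U_h(0))\notin Z_h$. Then
$$
\liminf_{c\to\infty}\ c\,\sup_{t\le T}\mathcal E_h(u_h(t))>0 .
$$

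From now on, $C$ and the constants in $\lesssim$ and $O(\cdot)$ are independent of $h$, $t$ and $c\ge c_1$.

## 3. The symmetrizer

**Proof of Theorem 1.** Let $|\xi|=1$. By (2), $RR^TR=R$. Hence $p=I-R^TR$ is the orthogonal projector onto $\ker R$, and
$$
L(\xi)^2=I-\mathbf p,\qquad \mathbf p=\operatorname{diag}(p,0).
$$
Put
$$
\omega=w\cdot\xi,\qquad A_\parallel=pAp,\qquad A_\perp=pAR^T,\qquad \Xi=\big(c^2-A_\parallel(A_\parallel-\omega)\big)^{-1}.
$$
The eigenvalues of $A_\parallel$ are the physical speeds and $0$, so $\Xi$ exists for $c>c_*$. It commutes with $A_\parallel$ and $p$. On a compact set of states, $c^2\Xi$ is smooth in $(u,\xi)$ and $c^{-2}\in[0,c_1^{-2}]$. Define
$$
\mathbf x=\begin{pmatrix}p-\Xi A_\parallel A_\perp R&-c\,\Xi A_\perp\\0&0\end{pmatrix}=\mathbf p+c^{-1}\mathbf k .
$$
Then $\mathbf k=\mathbf p\mathbf k(I-\mathbf p)$, and $\mathbf k$ is uniformly bounded with all its derivatives.

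By (H1) and (2),
$$
RA=\omega R,\quad pA=A_\parallel+A_\perp R,\quad pR^T=0,\quad A_\perp E=0,\quad A_\perp RR^T=A_\perp .
$$
The two upper blocks of $\mathbf x\mathbf m$ are therefore
$$
A_\parallel+\Xi\big(\Xi^{-1}-\omega A_\parallel-c^2\big)A_\perp R=A_\parallel-\Xi A_\parallel^2A_\perp R
\qquad\text{and}\qquad -c\,\Xi A_\parallel A_\perp .
$$
That is, $\mathbf x\mathbf m=\operatorname{diag}(A_\parallel,0)\,\mathbf x$. Now set
$$
\sigma=\operatorname{diag}(pSp,0)+(I-\mathbf p),\qquad \mathbf s=(I-\mathbf p)+\mathbf x^T\sigma\mathbf x .
$$
The matrix $\sigma$ is positive definite. Since $\mathbf p=\mathbf x-c^{-1}\mathbf k(I-\mathbf p)$, the matrix $\mathbf s$ is uniformly positive definite. Using $Ap=A_\parallel$, we find
$$
\mathbf s\mathbf m=\omega\operatorname{diag}(R^TR,0)+cL(\xi)+\mathbf x^T\operatorname{diag}(pSAp,0)\,\mathbf x .
$$
This is symmetric by (H2). ∎

An arbitrary quantization of $\mathbf s$ would produce commutators of size $c$. The next construction avoids them. Put $\mathcal A=\operatorname{diag}\big(\sum_jA_j(\bar u)\partial_j,0\big)$.

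**Proposition 5.** There are self-adjoint pseudodifferential operators $\Sigma(t)$ and $\Theta(t;c)$ of order $0$, with $\Sigma$ independent of $c$, such that
$$
\mathcal S=I+P(\Sigma-I)P+c^{-1}\Theta\ \ge\ \delta I \tag{5}
$$
for a fixed $\delta\in(0,1]$. The operators $\Sigma,\Theta$ and their time derivatives are uniformly bounded on every Sobolev space. With $G=\mathcal S\mathcal A+\Theta L$, every smooth $y$ satisfies
$$
|(Gy,y)|\lesssim\|y\|^2,\qquad ((-\Delta)^ky,\mathcal Sy)\ge\tfrac\delta2((-\Delta)^ky,y)-C\|y\|^2. \tag{6}
$$

*Proof.* We use the classical calculus [14]. An operator of order $m$ maps $H^{s+m}$ to $H^s$. Products and adjoints correspond to products and adjoints of principal symbols, up to operators of one order lower. All bounds depend on finitely many symbol seminorms.

Replace $S$ by its even part in $\xi$, which still satisfies (H2). Evaluate the symbols above at $\bar u(t,x)$, and extend $\sigma$ and $\mathbf k$ homogeneously of degree $0$, cut off near $\xi=0$. They are real and even, so their operators preserve real functions. For small $\delta_0>0$ put
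$$
\Sigma=\delta_0+\operatorname{Op}\big(\sqrt{\sigma-\delta_0}\big)^*\operatorname{Op}\big(\sqrt{\sigma-\delta_0}\big),\qquad K=P\operatorname{Op}(\mathbf k)Q,\qquad X=P+c^{-1}K,
$$
and $\mathcal S=Q+X^*\Sigma X$. This has the form (5), with
$$
\Theta=P\Sigma K+K^*\Sigma P+c^{-1}K^*\Sigma K.
$$
The lower bound follows from $P=X-c^{-1}KQ$.

By its definition, $G$ is a uniformly bounded family of order $1$. Since $PL=0$, we also have $G=\mathcal S(\mathcal A+cL)-cL$. So its principal symbol is $i(\mathbf s\mathbf m-cL(\xi))$, which is skew-Hermitian. Thus $G+G^*$ is uniformly bounded on $L^2$.

For the second estimate, $[\nabla^k,\mathcal S]$ has order $k-1$. Hence
$$
(\nabla^ky,\nabla^k\mathcal Sy)\ge\delta\|\nabla^ky\|^2-C\|\nabla^ky\|\,\|y\|_{H^{k-1}},
$$
and interpolation finishes the proof. ∎

## 4. A calculus on unstructured meshes

We use the norms
$$
\begin{gathered}
\|f\|_{0,h}=\|f\|+h\|\nabla f\|_{\rm el},\qquad \|f\|_{\infty,h}=\|f\|_\infty+h\|\nabla f\|_{\infty,\rm el},\\
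\|f\|_{1,h}=\|f\|+\|\nabla f\|_{\rm el}+h^{-1/2}\|[f]\|_\Gamma .
\end{gathered}
$$
We use freely the standard inverse and approximation inequalities, and the trace inequality $h^{1/2}\|f^\pm\|_\Gamma\lesssim\|f\|_{0,h}$.

Call a piecewise polynomial $u$ of degree at most $k$ *conforming* if $R(n)[u]=0$. Its constrained components then lie in the Brezzi–Douglas–Marini or second-kind Nédélec space. We need two published facts, valid for $k\ge1$.

**(F1) Averaging [15].** Every piecewise polynomial $u$ has a conforming approximation $\tilde u$ with $\|u-\tilde u\|\lesssim h^{1/2}\|R(n)[u]\|_\Gamma$. It also has a continuous piecewise polynomial approximation with error $\lesssim h^{1/2}\|[u]\|_\Gamma$.

**(F2) Commuting projection [16].** There is a projection $I_h$ from $L^2$ onto the conforming fields with $\|u-I_hu\|\lesssim h^s\|u\|_{H^s}$ for $0\le s\le k+1$. If $R(\partial)u=0$, then $R(\partial)I_hu=0$.

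Let $\Lambda$ be the Fourier multiplier $\min(1,h\langle\xi\rangle)$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Put $|v|_s=\|\Lambda^sv\|$, which decreases in $s$. Let $\chi_\varepsilon$ be the projection onto the frequencies $h\langle\xi\rangle\le\varepsilon$, and let $\chi=\chi_1$. For $s\ge0$,
$$
|v|_s^2=\|(I-\chi)v\|^2+h^{2s}\|\chi v\|_{H^s}^2,\qquad |v|_s\le\min\big(\|v\|,\,h^s\|v\|_{H^s}\big). \tag{7}
$$

Extend operators on $V_h$ by zero on $V_h^\perp$. Call a family $\mathcal T$ of operators on $L^2$

* *tame* if $|\mathcal Tv|_s+|\mathcal T^*v|_s\lesssim|v|_s$ for $s=0,\dots,k+1$;
* *negligible* if $|(\mathcal Tv,\phi)|\lesssim|v|_{k+1}|\phi|_{k+1}$.

The tame families form an algebra closed under adjoints. The negligible families are tame and form a two-sided ideal in this algebra. We write $\equiv$ for equality modulo this ideal.

By (7), a family that is uniformly bounded on every Sobolev space is tame. This applies to $P,\Sigma,\Theta,\mathcal S$, and to $h\mathcal B\chi$ for any first-order operator $\mathcal B$ with smooth coefficients.

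A *jump operator* is an operator on $V_h$ given by a form $\int_\Gamma\mathsf W[v]\cdot[\phi]$ with $\mathsf W$ bounded.

**Lemma 6.**

(i) $\Pi\equiv\chi\equiv I$ and $P_h\equiv P$.

(ii) $h\mathcal B^h\equiv h\mathcal B\chi$, and $h$ times any jump operator is negligible.

(iii) $h\|v\|_{1,h}\simeq|v|_1$ for $v\in V_h$.

*Proof.* (i) Each of $I-\Pi$, $I-\chi$ and $P-P_h$ is an orthogonal projection $\mathcal T$ with $\|\mathcal Tv\|\lesssim h^{k+1}\|v\|_{H^{k+1}}$. For the last one, use $Z_h\subset Z$ and apply (F2) to $Pv$. By (7), $\|\mathcal Tv\|\lesssim|v|_{k+1}$. Now use $(\mathcal Tv,\phi)=(\mathcal Tv,\mathcal T\phi)$.

(ii) Put $v^\flat=\Pi v-\chi v=\Pi(I-\chi)v-(I-\Pi)\chi v$. The inverse and approximation inequalities give
$$
\|v^\flat\|_{0,h}\lesssim|v|_{k+1}. \tag{8}
$$
Since $[\Pi v]=[v^\flat]$, the claim on jump operators follows from the trace inequality.

The form $b_{\mathcal B}(f,\phi)$ is bounded by $Ch^{-1}\|f\|_{0,h}\|\phi\|_{0,h}$. It equals $(\mathcal Bf,\phi)$ if $f\in H^1$, and $(f,\mathcal B^*\phi)$ if $\phi\in H^1$. Therefore
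$$
h\,b_{\mathcal B}(\Pi v,\Pi\phi)=(\Pi h\mathcal B\chi v,\phi)+\big((\Pi-\chi)v,h\mathcal B^*\chi\phi\big)+h\,b_{\mathcal B}(v^\flat,\phi^\flat).
$$
The last two terms are negligible by (i) and (8), and $\Pi h\mathcal B\chi\equiv h\mathcal B\chi$.

(iii) The bound $\lesssim$ follows from $v=\chi v+v^\flat$ and (8). Conversely, let $\tilde v$ be the continuous approximation from (F1). Then $|v|_1\le\|v-\tilde v\|+h\|\tilde v\|_{H^1}\lesssim h\|v\|_{1,h}$. ∎

In particular $\Pi$ and $P_h$ are tame, so (iii) gives
$$
\|\Pi f\|_{1,h}+\|P_hf\|_{1,h}\lesssim\|f\|_{H^1}. \tag{9}
$$

**Lemma 7.** Put $H_0=-h^2\Delta\chi$. Then $H^k\equiv H_0^k$, and
$$
|v|_k^2\lesssim(H^kv,v)+h^{2k}\|v\|^2\qquad(v\in V_h).
$$

*Proof.* Lemma 6(ii) gives $H\equiv H_0$, hence $H^k\equiv H_0^k$.

Let $\tilde H=H+h^2\Pi+(I-\Pi)$, so that $\tilde H\equiv\Lambda^2$. On $V_h$ we have $\|\partial_j^hv-\partial_jv\|_{\rm el}\lesssim h^{-1/2}\|[v]\|_\Gamma$. With Lemma 6(iii), this gives, for all $v\in L^2$,
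$$
(\tilde Hv,v)\gtrsim|\Pi v|_1^2+\|(I-\Pi)v\|^2\gtrsim|v|_1^2 .
$$
So $\mathcal T=\Lambda^{-1}\tilde H\Lambda^{-1}$ has a uniformly bounded inverse. Also $\|(\mathcal T-I)f\|\lesssim|f|_k$, because $\tilde H\equiv\Lambda^2$.

The identity $\mathcal T^{-1}=I-\mathcal T^{-1}(\mathcal T-I)$ now gives $|\mathcal T^{-1}f|_s\lesssim|f|_s$ for $0\le s\le k$. Taking $f=\Lambda^{-1}\tilde Hv$ yields
$$
|v|_{s+1}\lesssim|\tilde Hv|_{s-1}\qquad(1\le s\le k).
$$
The estimate $|v|_j\lesssim\|\tilde H^{j/2}v\|$ holds for $j=0,1$. It therefore holds for $j=k$, by induction in steps of two. Finally, on $V_h$ we have $\tilde H^k=(H+h^2)^k\le2^k(H^k+h^{2k})$. ∎

## 5. Stability, uniformly in $h$ and $c$

The form $b_L$ is skew-symmetric. For $z\in Z_h$, we have $Lz=0$ elementwise, $L(n)[z]=0$ and $Dz=0$. Hence on $V_h$
$$
(L_hv,v)=\tfrac12\|L(n)[v]\|_\Gamma^2,\qquad (Mv,v)\ge0,\qquad MP_h=P_hM=0. \tag{10}
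$$
The definition of $\mathcal N$ makes sense for piecewise smooth arguments. Since $\bar U$ has no jumps, the restriction of $\mathcal N'(\bar U)$ to $V_h$ is the sum of $\mathcal A^h$, a jump operator and a uniformly bounded operator.

**Proposition 8.** There are $\nu_0$ and a tame self-adjoint family $\mathcal S_h(t)$ on $V_h$, with $\mathcal S_h\gtrsim I$ and $\|\partial_t\mathcal S_h\|\lesssim1$, such that for $\nu\ge\nu_0$ and $v\in V_h$
$$
\big((\mathcal N'(\bar U)+\nu h^{-1}H^k+cM)v,\ \mathcal S_hv\big)\ge h^{-1}|v|_k^2-C\|v\|^2. \tag{11}
$$
As $c\to\infty$, $\mathcal S_h$ and $\partial_t\mathcal S_h$ converge, and the limit of $\mathcal S_h$ maps $Z_h$ into itself.

*Proof.* For $0<\varepsilon<1$ define
$$
\mathcal S_h=\Pi+P_h\chi_\varepsilon(\Sigma-I)\chi_\varepsilon P_h+c^{-1}\Theta_h,\qquad \Theta_h=\Pi\chi_\varepsilon\Theta\chi_\varepsilon\Pi .
$$
Only positivity and (11) need proof. In Steps 1 and 2, constants are independent of $\varepsilon$. We use repeatedly that
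$$
|\chi_\varepsilon f|_{k+1}\le\varepsilon|f|_k. \tag{12}
$$

*Step 1: positivity.* Let $\mathcal S^\varepsilon=(I-\chi_\varepsilon)+\chi_\varepsilon\mathcal S\chi_\varepsilon\ge\delta$, and let $\mathcal T=\chi_\varepsilon(\Sigma-I)\chi_\varepsilon$. Since $P$ commutes with $\chi_\varepsilon$, for $v,\phi\in V_h$ we have
$$
((\mathcal S_h-\mathcal S^\varepsilon)v,\phi)=((P_h-P)v,\mathcal TP_h\phi)+(\mathcal TPv,(P_h-P)\phi).
$$
Lemma 6(i), (12) and tameness give
$$
|((\mathcal S_h-\mathcal S^\varepsilon)v,\phi)|\le C\varepsilon|v|_k|\phi|_k. \tag{13}
$$
So $\mathcal S_h\ge\delta/2$ on $V_h$ for small $\varepsilon$.

*Step 2: the hyperviscosity dissipates the new energy.* Put $y=\chi_\varepsilon v$, $\alpha=(H^kv,v)$ and $\beta=(H_0^ky,y)$. We use (13) with $\phi=H^kv$, then $H^k\equiv H_0^k$ with (12), and then (6):
$$
\begin{aligned}
(H^kv,\mathcal S_hv)&\ge\alpha+(H^kv,\chi_\varepsilon(\mathcal S-I)y)-C\varepsilon|v|_k^2\\
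&\ge\alpha+(H_0^ky,(\mathcal S-I)y)-C\varepsilon|v|_k^2\\
&\ge\alpha-(1-\tfrac\delta2)\beta-C\varepsilon|v|_k^2-Ch^{2k}\|v\|^2 .
\end{aligned}
$$
Since $H^k\ge0$ on $L^2$, the same consistency argument gives
$$
\alpha\ge2(H^kv,y)-(H^ky,y)\ge\beta-C\varepsilon|v|_k^2 .
$$
Hence $(H^kv,\mathcal S_hv)\ge\frac\delta2\alpha-C\varepsilon|v|_k^2-Ch^{2k}\|v\|^2$. By Lemma 7 we can fix $\varepsilon$ so small that, for some $\delta_1>0$,
$$
(H^kv,\mathcal S_hv)\ge\delta_1|v|_k^2-Ch^{2k}\|v\|^2. \tag{14}
$$

*Step 3: transport and cleaning.* With $\varepsilon$ fixed, $\chi_\varepsilon\equiv I$. Thus $\mathcal S_h\equiv\mathcal S$ and $\Theta_h\equiv\Theta$. Since $P_hM=0$, on $V_h$ we have the exact identity
$$
\mathcal S_h(\mathcal A^h+cM)=cM+(\mathcal S_h\mathcal A^h+\Theta_hL_h)+\Theta_hD .
$$
The only term of size $c$ is $cM$, and it is nonnegative. The last term is bounded. For the middle term, Lemma 6 gives
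$$
h(\mathcal S_h\mathcal A^h+\Theta_hL_h)\equiv hG\chi\equiv h\chi G\chi .
$$
Apply (6), and use Lemma 6(ii) for the jump operator in $\mathcal N'(\bar U)$. We obtain
$$
((\mathcal N'(\bar U)+cM)v,\mathcal S_hv)\ge-C\|v\|^2-C_1h^{-1}|v|_{k+1}^2,
$$
with $C_1$ independent of $\nu$. Add $\nu h^{-1}$ times (14) and take $\nu_0=(C_1+1)/\delta_1$. ∎

## 6. The upwind cleaning operator is elliptic

**Proposition 9.** If $v\in V_h$ and its $\psi$-component has mean zero, then
$$
\|v-P_hv\|_{1,h}\lesssim\|Mv\| .
$$

*Proof.* Put
$$
q=v-P_hv=(q_u,\psi),\qquad f=L_hq,\qquad j=\|L(n)[q]\|_\Gamma,\qquad m=\|f\|+h^{-1/2}j .
$$
Note that $|L(n)[q]|^2=|R(n)[q_u]|^2+|[\psi]|^2$. By (F1) there is $\tilde q\in V_h$ with $L(n)[\tilde q]=0$ and $\|q-\tilde q\|\lesssim h^{1/2}j$. After subtracting a constant, we may assume that its $\psi$-component has mean zero. Then $L\tilde q=L_h\tilde q$, and $\|L_h\|\lesssim h^{-1}$ gives $\|L\tilde q\|\lesssim m$.

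Let $L^\dagger=\Delta^{-1}L$, defined as zero on constants. It is skew-adjoint and maps $L^2$ boundedly into $H^1$. Put $y=Q\tilde q=L^\dagger L\tilde q$. Then $\|y\|_{H^1}\lesssim m$.

The field $z=\tilde q-y$ lies in $Z$. By (F2), $(I_hz_u,0)\in Z_h$ and $z_u-I_hz_u=-(y_u-I_hy_u)$. Moreover, $q-y=(q-\tilde q)+z$ is orthogonal to $Z_h$. Therefore
$$
\|q-y\|\le\|q-\tilde q\|+\|y_u-I_hy_u\|\lesssim hm. \tag{15}
$$
By (7), $|q|_1\lesssim hm$. Lemma 6(iii) then gives $\|q\|_{1,h}\lesssim m$.

It remains to bound $j$. By (9), $\|L_h^*\Pi\phi\|\lesssim\|\Pi\phi\|_{1,h}\lesssim\|\phi\|_{H^1}$. By duality, $\|L^\dagger L_h\|\lesssim1$. Hence
$$
\|y-L^\dagger f\|=\|L^\dagger L_h(\tilde q-q)\|\lesssim h^{1/2}j .
$$
Since $(f,L^\dagger f)=0$, equations (10) and (15) give
$$
\tfrac12j^2=(f,q-L^\dagger f)\lesssim h\|f\|^2+h^{1/2}j\,\|f\| .
$$
Thus $j\lesssim h^{1/2}\|f\|$, and so $\|q\|_{1,h}\lesssim\|L_hq\|$.

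Finally, $\|Dq\|^2\le\mu(Dq,q)\le\mu\|Mq\|\|q\|$. Hence
$$
\|q\|_{1,h}\lesssim\|Mq\|+\big(\|Mq\|\,\|q\|\big)^{1/2}.
$$
Young's inequality and $Mq=Mv$ finish the proof. ∎

## 7. Proof of Theorem 2

### 7.1 Nonlinear bounds

Put $W=P_h\bar U$ and $\eta=W-\bar U=(P_h-P)\bar U$. Note that $MW=0$. Comparing $W$ with $\Pi\bar U$ and using inverse inequalities gives, for each fixed $i\ge0$,
$$
\|\partial_t^i\eta\|_{0,h}\lesssim h^{k+1},\qquad\|\partial_t^i\eta\|_{\infty,h}\lesssim h^{k+1-d/2}\le h .
$$
Define the ball
$$
\mathbb B(t)=\{Y\in V_h:\|Y-W(t)\|\le h^{1+d/2}\}.
$$
Its elements satisfy $\|Y-\bar U\|_{\infty,h}\lesssim h$.

Any piecewise smooth $Y$ with this last bound has $\nabla Y=O(1)$ elementwise and $[Y]=O(h)$. For small $h$, its $u$-component takes values in a fixed compact subset of $\mathcal O$. Differentiating the integrands of $\mathcal N$ and using the trace inequality gives
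$$
\|\mathcal N'(Y)v\|\lesssim\|v\|_{1,h},\qquad\|\mathcal N''(Y)(f,v)\|\lesssim h^{-1}\|f\|_{\infty,h}\|v\|_{0,h}. \tag{16}
$$
Also $h^{-1}\|H^kv\|\lesssim h^{-1}(Hv,v)^{1/2}\lesssim\|v\|_{1,h}$ on $V_h$. So for $Y\in\mathbb B(t)$ and $v\in V_h$,
$$
\|\mathcal F'(Y)v\|\lesssim\|v\|_{1,h}\lesssim h^{-1}\|v\|. \tag{17}
$$
By (16), $\|(\mathcal N'(Y)-\mathcal N'(\bar U))v\|\lesssim\|v\|$. Thus (11) holds with $\mathcal F'(Y)+cM$ on the left, for every $Y\in\mathbb B(t)$.

**Lemma 10.** Let $\mathcal J(t)$ be an average of operators $\mathcal F'(Y)$ with $Y\in\mathbb B(t)$. Suppose that on a time interval $[0,t_1]\subset[0,T]$
$$
v'+(\mathcal J+cM)v=f,\qquad |(f,\phi)|\le\gamma\big(\|\phi\|+h^{-1/2}|\phi|_k\big)\quad(\phi\in V_h).
$$
Then $\|v(t)\|\lesssim\|v(0)\|+\gamma$. The same holds for solutions in $Z_h$ of $v'+P_h\mathcal Jv=P_hf$.

*Proof.* By (11) and the tameness of $\mathcal S_h$,
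$$
\frac{d}{dt}(\mathcal S_hv,v)\le C\|v\|^2-2h^{-1}|v|_k^2+C\gamma\big(\|v\|+h^{-1/2}|v|_k\big)\le C(\mathcal S_hv,v)+C\gamma^2 .
$$
Apply Gronwall's lemma. For the second claim, take $v\in Z_h$ in (11), so that $Mv=0$, and let $c\to\infty$. The limit of $\mathcal S_h$ preserves $Z_h$, so the same computation applies. ∎

### 7.2 Consistency

The residual $\rho=W'+\mathcal F(W)$ does not depend on $c$. Since $\Pi\bar U'+\mathcal N(\bar U)=0$,
$$
\rho=\Pi\eta'+\mathcal N(W)-\mathcal N(\bar U)+\nu h^{-1}H^kW .
$$
By (16), $\mathcal N(W)-\mathcal N(\bar U)=\mathcal N'(\bar U)\eta+O(h^{k+1})$ in $L^2$. For $\phi\in V_h$, Lemma 6(i) and (8) give
$$
b_{\mathcal A}(\eta,\phi)=\big((P_h-P)\bar U,\mathcal A^*\chi\phi\big)+b_{\mathcal A}(\eta,\phi^\flat)=O\big(h^k|\phi|_{k+1}\big).
$$
The jump term in $\mathcal N'(\bar U)\eta$ obeys the same bound by (8). The zeroth-order term is $O(h^{k+1})$ in $L^2$. Since $H^kP_h\equiv H_0^kP$,
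$$
h^{-1}|(H^kW,\phi)|\lesssim h^{2k-1}\|\phi\|+h^k|\phi|_{k+1},
$$
and the same holds with $W'$ in place of $W$. As $2k-1\ge k+1$, we conclude that
$$
|(\rho,\phi)|\lesssim h^{k+1/2}\big(\|\phi\|+h^{-1/2}|\phi|_k\big),\qquad\|\rho\|+\|\rho'\|\lesssim h^k. \tag{18}
$$
The bound on $\rho'$ follows by applying (16) to
$$
\rho'=\Pi\eta''+\mathcal N'(W)\eta'+\big(\mathcal N'(W)-\mathcal N'(\bar U)\big)\bar U'+\nu h^{-1}H^kW' .
$$

### 7.3 The three estimates

**(a)** The error $e=U_h-W$ satisfies
$$
e'+\mathcal F(W+e)-\mathcal F(W)+cMe=-\rho. \tag{19}
$$
As long as $U_h\in\mathbb B(t)$, Lemma 10 applies with $\mathcal J=\int_0^1\mathcal F'(W+\theta e)\,d\theta$. With (18), it gives $\|e\|\lesssim h^{k+1/2}$. Since $k+\frac12>1+\frac d2$, for $h\le h_0$ the solution never reaches the boundary of $\mathbb B(t)$. It therefore exists on $[0,T]$ and satisfies (a).

**(b)** Differentiating (19) gives
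$$
e''+\big(\mathcal F'(U_h)+cM\big)e'=-\rho'-\big(\mathcal N'(U_h)-\mathcal N'(W)\big)W' .
$$
By (18), and by (16) with $f=W'$ and $v=e$, the right side is $O(h^{k-1/2})$ in $L^2$. Lemma 10 gives
$$
\|e'(t)\|\lesssim\|e'(0)\|+h^{k-1/2}.
$$
On the other hand, (17)–(19) and $Me=MU_h$ give $\|e'+cMU_h\|\lesssim h^{k-1/2}$ at every time. Hence
$$
\|MU_h(t)\|\lesssim\|MU_h(0)\|+h^{k-1/2}/c .
$$
If $\psi_h(0)=0$, then $\|MU_h(0)\|\lesssim\mathcal E_h(u_h(0))$. Testing (4) with constants shows that the mean of $\psi_h$ stays zero. Proposition 9 now gives
$$
\|U_h-P_hU_h\|_{1,h}\lesssim\mathcal E_h(u_h(0))+h^{k-1/2}/c. \tag{20}
$$
The seminorm $\mathcal E_h$ vanishes on $Z_h$ and is bounded by $C\|\cdot\|_{1,h}$. This proves (b).

**(c)** The proof of (a), with the second part of Lemma 10, applies to $U_h^\infty$. Also $P_hU_h\in\mathbb B(t)$, since $P_hW=W$. The difference $v=P_hU_h-U_h^\infty$ vanishes initially and solves
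$$
v'+P_h\big(\mathcal F(P_hU_h)-\mathcal F(U_h^\infty)\big)=P_h\big(\mathcal F(P_hU_h)-\mathcal F(U_h)\big).
$$
By (17) and (20), the right side is $O(h^{k-1/2}/c)$. Lemma 10 and (20) give (c). ∎

**Remark 11 (the system of [1]).** Suppose the $A_j$ are constant and symmetric, $RA=0$, and $g$ is linear. Take $\mathsf A=A(n)$ and $\mathsf V=\alpha I$ with $\alpha>0$. Then Theorem 2 holds with $\nu=0$, for every $k\ge1$ and $c_1>0$.

To see this, use $\mathcal S_h=I$, and replace $h^{-1/2}|\phi|_k$ by $\|[\phi_u]\|_\Gamma$ in Lemma 10 and (18). The energy estimate then follows from skew-symmetry. For consistency, let $\tilde\phi$ be the continuous approximation of $(\phi_u,0)$ from (F1). Then $\mathcal A\tilde\phi\in Z_h$, so $b_{\mathcal A}(\eta,\tilde\phi)=-(\eta,\mathcal A\tilde\phi)=0$. Hence $|b_{\mathcal A}(\eta,\phi)|\lesssim h^{k+1/2}\|[\phi_u]\|_\Gamma$. The rest of the proof is unchanged, and by linearity no ball is needed.

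## 8. Proof of Theorem 3

For a sequence $v^l$, write $v^{l+1/2}=\frac12(v^l+v^{l+1})$. Put $s_l=(l+\frac12)\tau$. The scheme is
$$
U^{l+1}-U^l+\tau\big(\mathcal F(U^{l+1/2})+cMU^{l+1/2}\big)=0.
$$
Note that $\tau\le h^{5/4}$.

Lemma 10 also holds for the recursion
$$
v^{l+1}-v^l+\tau\big(\mathcal J(s_l)+cM\big)v^{l+1/2}=\tau f^l.
$$
Indeed, testing with $\mathcal S_h(s_l)v^{l+1/2}$ gives
$$
(\mathcal S_h(s_l)v^{l+1},v^{l+1})-(\mathcal S_h(s_l)v^l,v^l)\le C\tau\big(\|v^{l+1/2}\|^2+\gamma^2\big).
$$
Since $\|\mathcal S_h(s_{l+1})-\mathcal S_h(s_l)\|\lesssim\tau$, the discrete Gronwall lemma applies.

Define
$$
\begin{aligned}
\tilde W(s)&=\tfrac12\big(W(s+\tfrac\tau2)+W(s-\tfrac\tau2)\big),\\
\tilde\rho(s)&=\tau^{-1}\big(W(s+\tfrac\tau2)-W(s-\tfrac\tau2)\big)+\mathcal F(\tilde W(s)),\\
\mathcal G(s,e)&=\mathcal F(\tilde W(s)+e)-\mathcal F(\tilde W(s)).
\end{aligned}
$$
Taylor's formula with (9), (16) and (17) gives, for $\|e\|\le\frac12h^{1+d/2}$,
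$$
\|\tilde\rho-\rho\|\lesssim\tau^2,\qquad\|\tilde\rho'-\rho'\|\lesssim\tau^2/h,\qquad\|\partial_s\mathcal G(s,e)\|\lesssim\|e\|/h .
$$
With $e^l=U^l-W(l\tau)$ and $\dot e^l=(e^{l+1}-e^l)/\tau$, the scheme reads
$$
\dot e^l+\mathcal G(s_l,e^{l+1/2})+cMe^{l+1/2}=-\tilde\rho(s_l). \tag{21}
$$

*Existence and (a).* Equation (21) says that $e^{l+1/2}$ is a fixed point of
$$
z\mapsto\big(I+\tfrac{\tau c}2M\big)^{-1}\big(e^l-\tfrac\tau2\mathcal G(s_l,z)-\tfrac\tau2\tilde\rho(s_l)\big).
$$
The inverse has norm at most $1$ by (10), so this map has Lipschitz constant $O(\tau/h)$. If $\|e^l\|\le\frac14h^{1+d/2}$ and $h$ is small, it is a contraction of the ball $\|z\|\le\frac12h^{1+d/2}$. Induction on $l$ with the discrete Lemma 10 gives existence and $\|e^l\|\lesssim h^{k+1/2}$.

*Estimate (b).* Subtract consecutive equations (21), using $e^{l+3/2}-e^{l+1/2}=\tau\dot e^{l+1/2}$. The sequence $\dot e^l$ then solves the recursion above with
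$$
\tau f^l=\tilde\rho(s_l)-\tilde\rho(s_{l+1})+\mathcal G(s_l,e^{l+3/2})-\mathcal G(s_{l+1},e^{l+3/2})=O(\tau h^{k-1/2}).
$$
For $l=0$, equation (21) gives $(I+\frac{\tau c}2M)\dot e^0=-cMU^0+O(h^{k-1/2})$. Hence $\|\dot e^l\|\lesssim c\|MU^0\|+h^{k-1/2}$ for all $l$. By (21), the same bound holds for $c\|MU^{l+1/2}\|$. Proposition 9 concludes the proof as before. ∎

## 9. Proof of Theorem 4

**(i)** Take $d=2$, $D=0$ and a constant vector $a\ne0$. Consider
$$
\partial_tJ+\nabla(a\cdot J)=0,\qquad\operatorname{curl}J=0 .
$$
Here $w=0$, $S=I$ and $c_*=|a|$. For $|\xi|=1$, in the coordinates $(\xi\cdot J,\ \xi^\perp\cdot J,\ \psi)$,
$$
\mathbf m(\xi)=\begin{pmatrix}a\cdot\xi&a\cdot\xi^\perp&0\\0&0&c\\0&c&0\end{pmatrix}.
$$
If $0\le c<|a|$, choose $\xi$ with $a\cdot\xi=c$. Then $a\cdot\xi^\perp\ne0$, and the eigenvalue $c$ has a nontrivial Jordan block. So no symmetrizer exists.

Take $\mathsf A=A(n)$ and $\mathsf V$ constant, so that the scheme is linear. If Theorem 2(a) held for $\bar u=0$, we would have $\|U_h(t)\|\le C\|U_h(0)\|$ for all data, uniformly in $h$.

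By Lemmas 6 and 7, every trigonometric polynomial solution of (3) has truncation error $O(h^k)$ for this fixed $c$. Stability would then imply convergence to these solutions. Hence $\|e^{-it\mathbf m(\xi)}\|\le C$ for all $\xi\in\mathbb Z^2$ and $0\le t\le T$. The points $t\xi$ are dense in $\mathbb R^2$, so $e^{-i\mathbf m(\zeta)}$ would be bounded over all $\zeta\in\mathbb R^2$. This contradicts the Jordan block.

**(ii)** We have $U_h'(0)=-\mathcal F(U_h(0))$, whose $\psi$-component is zero. By assumption, $\kappa=\mathcal E_h(u_h'(0))$ is positive, and it does not depend on $c$.

The proof of Theorem 2(b) gives $\|U_h'\|\lesssim1$. So $U_h''=-(\mathcal F'(U_h)+cM)U_h'$ is $O(c)$ for fixed $h$. Taylor's formula gives
$$
\mathcal E_h(u_h(t))\ge\kappa t-C_h\,c\,t^2 ,
$$
with $C_h$ independent of $c$. At $t=\kappa/(2C_hc)$, which lies in $[0,T]$ for large $c$, the right side equals $\kappa^2/(4C_hc)$. ∎
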